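\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title[Multi-peak magnetic states by direct minimization]{Multi-peak solutions by direct minimization for a planar magnetic Schr\"odinger equation with exponential critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J20, 35Q55, 35B33, 35B25}
\keywords{Magnetic Schr\"odinger equation, multi-peak solutions, Nehari constraints, Trudinger--Moser inequality}

\begin{document}

\begin{abstract}
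We give a short proof of the theorem of d'Avenia, Ji and Li on the existence, concentration and decay of multi-peak solutions of
\[
\Big(\frac{\eps}{i}\nabla-A(x)\Big)^2u+V(x)u=f(|u|^2)u\quad\text{in }\R^2,
\]
where $V$ has several wells and $f$ has exponential critical growth. The solutions minimize a nonnegative integral without derivatives over a weakly compact set, and a convexity inequality counts and locates their peaks. The proof needs no Palais--Smale sequences, profile decomposition, deformation or Moser iteration. It gives all the conclusions for merely continuous $A$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Standing waves of the nonlinear Schr\"odinger equation in an external electromagnetic field in the plane are described by
\begin{equation}\label{P}
\Big(\frac{\eps}{i}\nabla-A(x)\Big)^2u+V(x)u=f(|u|^2)u\quad\text{in }\R^2 .
\end{equation}
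Here $A\in C(\R^2,\R^2)$ and $V\in C(\R^2,\R)$ are the magnetic and electric potentials, and $\eps>0$ plays the role of Planck's constant. We look for solutions which, as $\eps\to0^+$, form one peak in each member of a prescribed family of wells of $V$.

For $A=0$, the study of such solutions began with Floer and Weinstein \cite{FW}. Del Pino and Felmer \cite{dPF96} introduced a penalization that confines a peak to a given well, and Gui \cite{Gui} and del Pino and Felmer \cite{dPF98} treated several wells. With a magnetic field, multi-peak solutions in dimension at least three are due to Cingolani, Jeanjean and Secchi \cite{CJS}. For \eqref{P} with exponential critical growth, d'Avenia and Ji \cite{dAJ} found single-peak solutions, and d'Avenia, Ji and Li \cite{dAJL} recently found multi-peak solutions. Our purpose is to give a simpler proof of this last result.

The hypotheses of \cite{dAJL} on the potential are:
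\begin{enumerate}[label=($V_\arabic*$),ref=$V_\arabic*$]
\item\label{V1} $V\ge V_0$ in $\R^2$ for some constant $V_0>0$;
\item\label{V2} $\Lambda_1,\dots,\Lambda_m$ are bounded domains with pairwise disjoint closures, and $V_j:=\min_{\overline\Lambda_j}V<\min_{\partial\Lambda_j}V$ for each $j$.
\end{enumerate}
The sets $K_j:=\{x\in\Lambda_j:V(x)=V_j\}$ are then nonempty and compact. We put $V^*:=\max_jV_j$. With $F(t):=\int_0^tf$, the hypotheses on the nonlinearity are:
\begin{enumerate}[label=($f_\arabic*$),ref=$f_\arabic*$]
\item\label{f1} $f\in C^1(\R,\R)$ vanishes on $(-\infty,0]$;
\item\label{f2} as $t\to+\infty$, $tf(t^2)e^{-\alpha t^2}$ tends to $0$ for $\alpha>4\pi$ and to $+\infty$ for $0<\alpha<4\pi$;
\item\label{f3} $0<\Theta F(t)\le 2tf(t)$ for $t>0$, with a constant $\Theta>2$;
\item\label{f4} $f'(t)\ge\frac{p-2}{2}C_p\,t^{(p-4)/2}$ for $t>0$, where $p>2$ and
\[
C_p>\Big(\frac{8m\Theta}{\Theta-2}\cdot\frac{p-2}{p}\Big)^{\frac{p-2}{2}}V^*S_p^{p/2},\qquad
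S_p:=\inf_{v\in H^1(\R^2,\R)\setminus\{0\}}\frac{|\nabla v|_2^2+|v|_2^2}{|v|_p^2};
\]
\item\label{f5} $f'(t)\le e^{4\pi t}-1$ for $t\ge0$.
\end{enumerate}

\begin{theorem}\label{main}
Let $A$ and $V$ be continuous, and assume \eqref{V1}, \eqref{V2}, \eqref{f1} and \eqref{f3}--\eqref{f5}. Given a nonempty set $\Gamma\subset\{1,\dots,m\}$, there are constants $\eps_0,\gamma,R,C,\sigma>0$ with the following property. For $0<\eps<\eps_0$, equation \eqref{P} has a continuous weak solution $u_\eps$, and $|u_\eps|$ has local maximum points $y_{\eps,j}\in\Lambda_j$, $j\in\Gamma$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|u_\eps(y_{\eps,j})|^2\ge\gamma$ for $j\in\Gamma$, while the supremum of $|u_\eps|^2$ over $\R^2\setminus\bigcup_{j\in\Gamma}B_{\eps R}(y_{\eps,j})$ is less than $\gamma$;
\item $\dist(y_{\eps,j},K_j)\to0$ and $V(y_{\eps,j})\to V_j$ as $\eps\to0^+$, for $j\in\Gamma$;
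\item $|u_\eps(x)|\le C\exp\big(-\frac{\sigma}{\eps}\min_{j\in\Gamma}|x-y_{\eps,j}|\big)$ for all $x\in\R^2$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{dAJL}, where \eqref{f2} is also assumed and (i)--(iii) are proved for $A\in C^1$. By (i), for small $\eps$ the set $\Gamma$ consists exactly of those $j$ with $\sup_{\Lambda_j}|u_\eps|^2\ge\gamma$. Different sets $\Gamma$ therefore give different solutions.

\begin{corollary}
Under the same hypotheses, \eqref{P} has at least $2^m-1$ nontrivial solutions with pairwise different moduli when $\eps$ is small. Of these, $m$ concentrate in a single well.
\end{corollary}

The proof in \cite{dAJL} uses ground states of the limit equations, a splitting theorem for Palais--Smale sequences, a minimax with a localized deformation, and Moser iteration. We replace these by three observations. Let $J$ be the penalized energy, and let $\sum_j\zeta_j^2=1$ be a partition of unity with exactly one member for each chosen well.

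First, the function $2J(u)-J'(u)[u]$ is a nonnegative integral without derivatives, and the \emph{inequalities} $J'(u)[\zeta_j^2u]\le0$ pass to weak limits at the relevant energies. The direct method thus gives a constrained minimizer, which turns out to be a critical point of $J$. Second, all the pointwise bounds follow from one convolution inequality for $|u|^2$. Third, by convexity, a ball of fixed radius around any point where $|u|^2\ge\gamma$ carries a definite amount of energy, which increases with the local value of $V$. The minimizer has only enough energy for one such ball at the bottom of each well.

Several ingredients come from earlier work. The penalization is that of \cite{dPF96}. The closest method is that of Ramos and Tavares \cite{RT} for elliptic systems. They impose a localized Nehari \emph{equation} and a lower bound on the mass in each well, and show that these constraints are natural. That scheme is followed in \cite{CG}, where it relies on ground states, the Poincar\'e--Miranda theorem and Ekeland's principle, and it is extended to subcritical exponential growth in \cite{ZYZZ}; see \cite{NV} for natural constraints in general. Relaxing a single Nehari equation to an inequality is a standard device. It is used, for instance, by Ibrahim, Masmoudi and Nakanishi \cite{IMN}, from whom we also take the Trudinger--Moser ratio \eqref{phi}. The convexity argument is a local form of the duality behind Keller's eigenvalue bound \cite{Keller}; see \cite{DELL} for magnetic operators. The localization formula \eqref{id2} and the phase factor in our test functions are classical and have counterparts in \cite{dAJL}, and the equation for $|u|^2$ is familiar from Ginzburg--Landau theory.

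Section \ref{S2} collects the tools and the two facts needed about the limit problem. Section \ref{S3} sets up the modified problem, Section \ref{S4} solves it, and Section \ref{S5} proves Theorem \ref{main}.

\subsection*{Notation}
\begin{itemize}
\item $|\cdot|_\tau$ is the norm of $L^\tau(\R^2)$, and integrals with no domain indicated are over $\R^2$.
\item $B_r(y)$ is the open disk with center $y$ and radius $r$.
\item $C$ is a positive constant, not always the same, which is independent of $\eps$ and of the function being estimated.
\end{itemize}

\section{Preliminaries and the limit levels}\label{S2}

Put $A_\eps(x):=A(\eps x)$, $V_\eps(x):=V(\eps x)$ and $D:=\frac1i\nabla-A_\eps$. The function $u(\cdot/\eps)$ solves \eqref{P} if and only if
\begin{equation}\label{Pe}
D^2u+V_\eps u=f(|u|^2)u\quad\text{in }\R^2 .
\end{equation}
Weak solutions are understood in the real Hilbert space
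\[
H_\eps:=\Big\{u\in H^1_{\rm loc}(\R^2,\mathbb C):\ \|u\|_\eps^2:=\int\big(|Du|^2+V_\eps|u|^2\big)<\infty\Big\}.
\]
Since $A$ is locally bounded, $H_\eps$ embeds compactly in $L^\tau_{\rm loc}$ for $1\le\tau<\infty$. The diamagnetic inequality $|\nabla|u||\le|Du|$ \cite[Theorem 7.21]{LL} shows that $|u|\in H^1(\R^2)$ and $|u|_p\le C\|u\|_\eps$ for $u\in H_\eps$.

Letting $t\to0^+$ in \eqref{f4} and \eqref{f5} gives $p\ge6$. Integrating these two conditions gives
\begin{equation}\label{growth}
\tfrac{2}{p}C_p\,t^{p/2}\le F(t)\le e^{4\pi t}-1,\qquad 0\le f(t)\le t\,(e^{4\pi t}-1)\qquad(t\ge0).
\end{equation}
We use the Trudinger--Moser inequality in the following form.

\begin{lemma}[\cite{Cao,doO}]\label{TM}
For $v\in H^1(\R^2,\R)$ and $\beta>0$, the integral $\int(e^{\beta v^2}-1)$ is finite. If $\beta<4\pi$, $|\nabla v|_2\le1$ and $|v|_2\le M$, it is bounded by a constant depending only on $\beta$ and $M$.
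\end{lemma}

We shall not need solutions of the limit equation $-\Delta v+\mu v=f(v^2)v$. In their place we use the ratio
\begin{equation}\label{phi}
\phi(a):=\sup\Big\{\frac{1}{|v|_2^2}\int F(v^2):\ v\in H^1(\R^2,\R),\ |\nabla v|_2^2=a\Big\},\qquad 0<a<1 .
\end{equation}
Both $|\nabla v|_2$ and the quotient in \eqref{phi} are invariant under dilations of $\R^2$.

\begin{lemma}\label{ratio}
The function $\phi$ is finite, continuous and strictly increasing, and $\phi(0^+)=0$. Moreover $\phi(a_*)>V^*$, where $a_*:=\frac{\Theta-2}{8m\Theta}$.
\end{lemma}

\begin{proof}
By dilation invariance,
\[
a\phi(a)=\sup\Big\{\int F(av^2):\ |\nabla v|_2=|v|_2=1\Big\}.
\]
This is positive and finite by \eqref{growth} and Lemma \ref{TM}. It is convex in $a$ because $F$ is convex, and so it is continuous. By \eqref{f3}, $t^{-\Theta/2}F(t)$ is nondecreasing, hence so is $a^{1-\Theta/2}\phi(a)$. As $\Theta>2$, it follows that $\phi$ is strictly increasing and $\phi(0^+)=0$.

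Take $v\in H^1(\R^2,\R)$ with $|v|_p=1$, and write $\alpha=|\nabla v|_2^2$, $\beta=|v|_2^2$, $\nu=\frac{p-2}{2}$. The weighted arithmetic--geometric mean inequality gives $\alpha^\nu\beta\le\frac2p\big(\frac{p-2}{p}\big)^\nu(\alpha+\beta)^{p/2}$. Testing \eqref{phi} with $(a_*/\alpha)^{1/2}v$ and using \eqref{growth}, we get
\[
\phi(a_*)\ge\frac{2C_p}{p}\,\frac{a_*^\nu}{\alpha^\nu\beta}\ge C_p\Big(\frac{p\,a_*}{p-2}\Big)^\nu(\alpha+\beta)^{-p/2}.
\]
By \eqref{f4}, the right-hand side exceeds $V^*$ when $\alpha+\beta$ is close to $S_p$.
\end{proof}

We can therefore define the \emph{limit levels} $d_j\in(0,a_*)$ by
\[
\phi(d_j)=V_j,\qquad j=1,\dots,m .
\]

\begin{lemma}\label{bump}
If $d_j<a<1$, there is $v\in C_c^\infty(\R^2,\R)$ such that
\[
\int\big(f(v^2)v^2-F(v^2)\big)=a\qquad\text{and}\qquad|\nabla v|_2^2+V_j|v|_2^2<\int f(v^2)v^2 .
\]
\end{lemma}

\begin{proof}
Since $\phi(a)>V_j$, some $v$ satisfies $|\nabla v|_2^2=a$ and $V_j|v|_2^2<\int F(v^2)$. By density and Fatou's lemma we may take $v\in C_c^\infty$. Dilations preserve these properties and multiply $\int(f(v^2)v^2-F(v^2))>0$ by an arbitrary positive factor, so we can make this integral equal to $a$. Then $|\nabla v|_2^2+V_j|v|_2^2<a+\int F(v^2)=\int f(v^2)v^2$.
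\end{proof}

\section{The modified problem}\label{S3}

Relabel the wells so that $\Gamma=\{1,\dots,s\}$; from now on $j$ and $k$ range over $\Gamma$. Set $\Omega_j:=\eps^{-1}\Lambda_j$ and $\Omega:=\bigcup_j\Omega_j$. We often omit the dependence on $\eps$ from the notation.

Fix $\gamma>0$ with $f(2\gamma)\le V_0/2$, and a continuous $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\gamma]$ and to $0$ on $[2\gamma,\infty)$. For $t\ge0$ let
\[
g(x,t):=\begin{cases}f(t),&x\in\Omega,\\[2pt] \int_0^t\chi(\xi)f'(\xi)\,d\xi,&x\notin\Omega .\end{cases}
\]
Then:
\begin{enumerate}[label=($g_\arabic*$),ref=$g_\arabic*$]
\item\label{g1} $g(x,\cdot)$ is of class $C^1$, with $0\le g\le f$ and $0\le\partial_tg\le f'$;
\item\label{g2} $g(x,t)=f(t)$ if $x\in\Omega$ or $t\le\gamma$;
\item\label{g3} $g(x,t)\le V_0/2$ if $x\notin\Omega$ or $t\le\gamma$.
\end{enumerate}
Put $G(x,t):=\int_0^tg(x,\xi)\,d\xi$ and $P(x,t):=tg(x,t)-G(x,t)$. Since $\partial_tP=t\,\partial_tg$, the function $P$ is nonnegative, and it is strictly increasing in $t$ when $x\in\Omega$. Since $G(x,\cdot)$ is convex and $G\le F$,
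\begin{equation}\label{young}
g(x,t)\xi-F(\xi)\le g(x,t)\xi-G(x,\xi)\le P(x,t)\qquad(t,\xi\ge0).
\end{equation}

The modified problem is $D^2u+V_\eps u=g(x,|u|^2)u$. Its weak solutions are the $u\in H_\eps$ with $J'(u)=0$, where
\[
J(u):=\frac12\|u\|_\eps^2-\frac12\int G(x,|u|^2),\qquad
J'(u)[v]=\operatorname{Re}\int\Big(Du\cdot\overline{Dv}+\big(V_\eps-g(x,|u|^2)\big)u\bar v\Big).
\]
For $u\in H_\eps$ we write
\[
\rho:=|u|^2,\qquad q:=|Du|^2+\big(V_\eps-g(x,\rho)\big)\rho .
\]
Then $q\in L^1$ by \eqref{growth} and Lemma \ref{TM}, and $q\ge0$ outside $\Omega$ by \eqref{g3}. Also $|\rho|_1+|\nabla\rho|_1\le C\|u\|_\eps^2$. If $\eta$ is real, bounded and Lipschitz, the relations $D(\eta u)=\eta Du-iu\nabla\eta$ and $\operatorname{Re}(i\bar uDu)=\frac12\nabla\rho$ give
\begin{align}
|D(\eta u)|^2&=\eta^2|Du|^2+\eta\nabla\eta\cdot\nabla\rho+|\nabla\eta|^2\rho,\label{id0}\\
J'(u)[\eta u]&=\int\eta q+\frac12\int\nabla\eta\cdot\nabla\rho,\label{id1}\\
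J'(u)[\eta^2u]&=\|\eta u\|_\eps^2-\int g(x,\rho)\eta^2\rho-\int|\nabla\eta|^2\rho .\label{id2}
\end{align}

Choose $\varphi_2,\dots,\varphi_s\in C_c^\infty(\R^2,[0,1])$ with $\varphi_j=1$ on $\Lambda_j$, whose supports are disjoint from each other and from $\overline\Lambda_1$. Put $\varphi_1:=1-\sum_{j\ge2}\varphi_j$ and $\zeta_j(x):=\varphi_j(\eps x)\big(\sum_k\varphi_k(\eps x)^2\big)^{-1/2}$. Each $\nabla\zeta_j$ has compact support, and
\[
\sum_j\zeta_j^2=1,\qquad \zeta_j=1\text{ on }\Omega_j,\qquad\zeta_j=0\text{ on }\Omega\setminus\Omega_j,\qquad|\nabla\zeta_j|\le C\eps .
\]
Define
\[
E(u):=\int P(x,|u|^2),\qquad N_j(u):=J'(u)[\zeta_j^2u],\qquad X_j(u):=\Big(\int_{\Omega_j}|u|^p\Big)^{1/p}.
\]
Since $\sum_jN_j(u)=J'(u)[u]$, we have
\begin{equation}\label{JEN}
2J=E+\sum_jN_j .
\end{equation}

The only smoothness we need is that $J$, $E$ and $N_j$ are $C^1$ on finite-dimensional subspaces of $H_\eps$. To see this, let $u$ range over a bounded subset of the span of $v_1,\dots,v_n$. Then $|u|$ and all $|v_l|$ are bounded by a fixed $w\in H^1(\R^2,\R)$. The integrands $G(x,|u|^2)$ and $g(x,|u|^2)|u|^2$, and their derivatives in the directions $v_l$, are bounded by $4w^4(e^{4\pi w^2}-1)\in L^1$, so dominated convergence applies.

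We shall work in the set
\[
\mathcal C_\eps:=\big\{u\in H_\eps:\ E(u)\le ma_*,\ \ N_j(u)\le0\text{ for all }j\big\}.
\]

\begin{lemma}\label{apriori}
There are constants $C,C_0>0$, independent of $\eps$, such that every $u\in\mathcal C_\eps$ satisfies
\begin{equation}\label{bounds}
\|u\|_\eps^2\le\tfrac14,\qquad|f(\rho)\rho|_2\le C,
\end{equation}
and, for all $j$,
\begin{equation}\label{gap}
X_j(u)^2\le C\Big(\int_{\Omega_j\cap\{\rho>\gamma\}}f(\rho)\rho+\int|\nabla\zeta_j|^2\rho\Big)\le C_0\Big(X_j(u)^4+\int|\nabla\zeta_j|^2\rho\Big).
\end{equation}
\end{lemma}

\begin{proof}
Summing the inequalities $N_j(u)\le0$ and using \eqref{g3} and \eqref{f3}, we find
\[
\frac12\|u\|_\eps^2\le\int_\Omega f(\rho)\rho\le\frac{\Theta}{\Theta-2}E(u)\le\frac18 .
\]
Lemma \ref{TM}, applied to $2|u|$ with $\beta=3\pi$, now gives $\int(e^{12\pi\rho}-1)\le C$. Since $(tf(t))^2\le C(e^{12\pi t}-1)$ by \eqref{growth}, this proves \eqref{bounds}.

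Next, $N_j(u)\le0$, \eqref{id2} and \eqref{g3} give
\[
\frac12\|\zeta_ju\|_\eps^2\le\int_{\Omega_j\cap\{\rho>\gamma\}}f(\rho)\rho+\int|\nabla\zeta_j|^2\rho .
\]
As $X_j(u)\le|\zeta_ju|_p\le C\|\zeta_ju\|_\eps$, the first inequality in \eqref{gap} follows. For the second, let $\tau=p/(p-4)\in(1,3]$, so that $(e^{4\pi\rho}-1)^\tau\le e^{12\pi\rho}-1$. By \eqref{growth} and H\"older's inequality,
\[
\int_{\Omega_j}f(\rho)\rho\le X_j(u)^4\,|e^{4\pi\rho}-1|_\tau\le CX_j(u)^4 .\qedhere
\]
\end{proof}

\begin{lemma}\label{compact}
Fix $\eps>0$. Every sequence in $\mathcal C_\eps$ has a subsequence $(u_n)$ converging weakly to some $u\in\mathcal C_\eps$, with $E(u)\le\liminf E(u_n)$ and $X_j(u_n)\to X_j(u)$ for all $j$.
\end{lemma}

\begin{proof}
By \eqref{bounds} we may assume that $u_n\to u$ weakly in $H_\eps$, strongly in $L^p_{\rm loc}$, and almost everywhere. So $X_j(u_n)\to X_j(u)$, and Fatou's lemma gives $E(u)\le\liminf E(u_n)\le ma_*$. By \eqref{id2},
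\[
N_j(u)=\int|D(\zeta_ju)|^2+\int\big(V_\eps-\mathbf 1_{\R^2\setminus\Omega}\,g(x,\rho)\big)\zeta_j^2\rho-\int_{\Omega_j}f(\rho)\rho-\int|\nabla\zeta_j|^2\rho .
\]
The first term is weakly lower semicontinuous. The second is lower semicontinuous along $(u_n)$ by \eqref{g3} and Fatou's lemma. The third converges by Vitali's theorem, because $\Omega_j$ is bounded and the integrands are bounded in $L^2$. The fourth converges because $\nabla\zeta_j$ has compact support. Hence $N_j(u)\le\liminf N_j(u_n)\le0$.
\end{proof}

\section{Solutions of the modified problem}\label{S4}

Let $\delta:=(2C_0)^{-1/2}$, with $C_0$ as in \eqref{gap}, and put
\[
\mathcal M_\eps:=\{u\in\mathcal C_\eps:\ X_j(u)\ge\delta\text{ for all }j\},\qquad b_\eps:=\inf_{\mathcal M_\eps}E .
\]

\begin{lemma}\label{upper}
The set $\mathcal M_\eps$ is nonempty for small $\eps$, and $\limsup_{\eps\to0^+}b_\eps\le\sum_jd_j<ma_*$.
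\end{lemma}

\begin{proof}
Fix $a_j\in(d_j,a_*)$ and $x_j\in K_j$. Let $v_j$ be given by Lemma \ref{bump} with $a=a_j$, and set
\[
w(x):=\sum_je^{iA(x_j)\cdot x}\,v_j(x-x_j/\eps).
\]
For small $\eps$ the $j$-th summand is supported in $\Omega_j$. Hence $E(w)=\sum_ja_j<ma_*$ and
\[
N_j(w)=\int\Big(|\nabla v_j|^2+\big(|A(x_j+\eps x)-A(x_j)|^2+V(x_j+\eps x)-f(v_j^2)\big)v_j^2\Big).
\]
By continuity of $A$ and $V$ and Lemma \ref{bump}, this has a negative limit as $\eps\to0^+$. So $w\in\mathcal C_\eps$ for small $\eps$. Since $w\nabla\zeta_j=0$, \eqref{gap} gives $0<X_j(w)^2\le C_0X_j(w)^4$, and thus $X_j(w)>\delta$. Therefore $w\in\mathcal M_\eps$ and $\limsup b_\eps\le\sum_ja_j$. Now let $a_j\downarrow d_j$.
\end{proof}

\begin{proposition}\label{critical}
For small $\eps$ there is $u\in\mathcal M_\eps$ with $E(u)=b_\eps$ and $J'(u)=0$.
\end{proposition}

\begin{proof}
A minimizer $u$ exists by Lemmas \ref{compact} and \ref{upper}. For small $\eps$ we have $E(u)<ma_*$. We also have $X_j(u)>\delta$, because equality and \eqref{gap} would give $\delta^2\le\delta^2/2+C\eps^2$. These strict inequalities survive small perturbations in finitely many directions, so only the constraints $N_j\le0$ need attention.

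\emph{Step 1: $N_j(u)=0$ for all $j$.} Suppose that $N_j(u)<0$, and take $\eta\in C_c^\infty(\Omega_j,[0,1])$ with $\eta u\ne0$. Replacing $u$ by $(1-t\eta)u$ does not change $N_k$ for $k\ne j$. So $(1-t\eta)u\in\mathcal M_\eps$ for small $t>0$. This function has smaller $E$, since $P(x,\cdot)$ is strictly increasing for $x\in\Omega_j$, and we have a contradiction.

\emph{Step 2: the matrix $M_{jk}:=\frac{d}{dt}\big|_{t=0}N_j(u+t\zeta_k^2u)$ is invertible for small $\eps$.} Let $\lambda\in\R^s$ be a unit vector. Put $\psi:=\sum_j\lambda_j\zeta_j^2$ and $u_t:=(1+t\psi)u$, and note that $|\psi|\le1$ and $|\nabla\psi|\le C\eps$. By \eqref{id0}, the derivatives of $|u_t|^2$ and $|Du_t|^2$ at $t=0$ are $2\psi\rho$ and $2\psi|Du|^2+\nabla\psi\cdot\nabla\rho$. Differentiating $\sum_j\lambda_jN_j(u_t)=J'(u_t)[\psi u_t]$ in the form \eqref{id1}, we obtain
\begin{equation}\label{matrix}
\lambda\cdot M\lambda=2\int\psi^2q-2\int\psi^2\,\partial_tg(x,\rho)\rho^2+\int\big(2\psi\nabla\psi\cdot\nabla\rho+|\nabla\psi|^2\rho\big).
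\end{equation}
The last integral is at most $C\eps$ by \eqref{bounds}. By convexity $\psi^2\le\sum_j\lambda_j^2\zeta_j^2$, with equality on $\Omega$. Since $q\ge0$ outside $\Omega$, \eqref{id1} and Step 1 give
\[
\int\psi^2q\le\sum_j\lambda_j^2\int\zeta_j^2q=\sum_j\lambda_j^2\Big(N_j(u)-\int\zeta_j\nabla\zeta_j\cdot\nabla\rho\Big)\le C\eps .
\]
Finally, by \eqref{g1} and \eqref{f4},
\[
2\int\psi^2\,\partial_tg(x,\rho)\rho^2\ge2\sum_j\lambda_j^2\int_{\Omega_j}f'(\rho)\rho^2\ge(p-2)C_p\,\delta^p .
\]
Thus \eqref{matrix} yields $\lambda\cdot M\lambda\le C\eps-(p-2)C_p\delta^p$. For small $\eps$ this is negative for every unit vector $\lambda$, so $M$ is invertible.

\emph{Step 3: conclusion.} Let $v\in H_\eps$. By Steps 1 and 2 and the implicit function theorem in $\R^{1+s}$, there are $C^1$ functions $t_k(\tau)$, defined near $\tau=0$ and vanishing there, such that
\[
w_\tau:=u+\tau v+\sum_kt_k(\tau)\zeta_k^2u
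\]
satisfies $N_j(w_\tau)=0$ for all $j$. For small $|\tau|$ we have $w_\tau\in\mathcal M_\eps$, and \eqref{JEN} gives $2J(w_\tau)=E(w_\tau)\ge E(u)=2J(u)$. Hence
\[
0=\frac{d}{d\tau}\Big|_{\tau=0}J(w_\tau)=J'(u)[v]+\sum_kt_k'(0)N_k(u)=J'(u)[v].\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S5}

Throughout this section $\eps$ is small and $u$ is the solution given by Proposition \ref{critical}. Expanding $D^2$, we have
\[
\Delta u=\operatorname{div}(iA_\eps u)+iA_\eps\cdot\nabla u+\big(|A_\eps|^2+V_\eps-g(x,\rho)\big)u
\]
in the sense of distributions. By \eqref{bounds}, the right-hand side has the form $\operatorname{div}h_1+h_0$ with $h_1\in L^4_{\rm loc}$ and $h_0\in L^2_{\rm loc}$. In the plane, $H^1_{\rm loc}$ solutions of such an equation are locally H\"older continuous (apply \cite[Theorem 8.22]{GT} to the real and imaginary parts). So $u$ is continuous, and we can define
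\[
S:=\{x\in\R^2:\ \rho(x)\ge\gamma\}.
\]
For small $\eps$, the set $S$ meets every $\Omega_j$. Otherwise the first inequality in \eqref{gap} would give $\delta^2\le C\eps^2$.

\begin{lemma}\label{pointwise}
There are $C,\sigma,r_0,\kappa>0$, independent of $\eps$, such that
\[
|u(x)|\le Ce^{-\sigma\dist(x,S)}\quad\text{for }x\in\R^2,\qquad\int_{B_{r_0}(y)}\rho\ge\kappa\quad\text{for }y\in S .
\]
\end{lemma}

\begin{proof}
By \eqref{id1}, $\Delta\rho=2q$ in the sense of distributions. With \eqref{g1} and \eqref{g3}, this gives
\[
-\Delta\rho+V_0\rho=V_0\rho-2q\le\big(2g(x,\rho)-V_0\big)\rho\le h:=2f(\rho)\rho\,\mathbf 1_S ,
\]
and $|h|_2\le C$ by \eqref{bounds}. The fundamental solution of $-\Delta+V_0$ is the positive integrable function
\[
Y(x)=\int_0^\infty\frac{1}{4\pi t}\,e^{-V_0t-|x|^2/(4t)}\,dt .
\]
Let $\sigma:=\sqrt{V_0}/4$. Since $2\sigma|x|\le V_0t/2+|x|^2/(8t)$, Minkowski's inequality gives
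\[
\big|e^{2\sigma|\cdot|}Y\big|_2\le C\int_0^\infty t^{-1/2}e^{-V_0t/2}\,dt<\infty .
\]
As $\rho,q\in L^1$, taking Fourier transforms shows that $\rho=Y*(V_0\rho-2q)$ almost everywhere. Hence $\rho\le Y*h$, and this holds everywhere because both sides are continuous. Splitting the convolution at distance $r$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{conv}
\rho(x)\le C\Big(\int_{B_r(x)}h^2\Big)^{1/2}+Ce^{-2\sigma r}\qquad(x\in\R^2,\ r\ge0).
\end{equation}
For $r=\dist(x,S)$ the integral vanishes, which proves the first claim. In particular $\rho\le C$, and so $h^2\le C\rho$. The second claim follows from \eqref{conv} with $x=y$ and with $r=r_0$ so large that the last term is at most $\gamma/2$.
\end{proof}

The next lemma bounds from below the energy near a point of $S$. It takes the place of the profile decomposition.

\begin{lemma}\label{cost}
Let $0<a<1$ and $\mu>\phi(a)$. There is $r=r(a,\mu)$, independent of $\eps$, such that
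\[
\int_{B_r(y)}P(x,\rho)\ge a\qquad\text{whenever }y\in S\text{ and }V_\eps\ge\mu\text{ on }B_r(y).
\]
\end{lemma}

\begin{proof}
Choose $r\ge2r_0$ with $(V_0r^2)^{-1}\le(\mu-\phi(a))\kappa$. Let $\eta\ge0$ be a Lipschitz function equal to $1$ on $B_{r/2}(y)$ and to $0$ outside $B_r(y)$, with $|\nabla\eta|\le2/r$. Then $w:=\eta|u|$ satisfies $|w|_2^2\ge\kappa$ by Lemma \ref{pointwise}. The diamagnetic inequality, \eqref{id2} and \eqref{bounds} give
\[
|\nabla w|_2^2+\mu|w|_2^2\le\|\eta u\|_\eps^2=\int g(x,\rho)w^2+\int|\nabla\eta|^2\rho\le\int g(x,\rho)w^2+\frac{1}{V_0r^2}.
\]
By the choice of $r$,
\[
|\nabla w|_2^2+\phi(a)|w|_2^2\le\int g(x,\rho)w^2 .
\]
With $\rho$ held fixed, this inequality is homogeneous in $w$. It therefore holds for the multiple $v$ of $w$ with $|\nabla v|_2^2=a$. By \eqref{phi}, $\int F(v^2)\le\phi(a)|v|_2^2$. Since $v$ vanishes outside $B_r(y)$, \eqref{young} yields
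\[
a\le\int_{B_r(y)}\big(g(x,\rho)v^2-F(v^2)\big)\le\int_{B_r(y)}P(x,\rho).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $z_j=z_{\eps,j}$ be a maximum point of $|u|$ on $\overline\Omega_j$. Then $z_j\in S$ and $V(\eps z_j)\ge V_j$. For any fixed $r$, the disks $B_r(z_j)$ are pairwise disjoint when $\eps$ is small. Also $V_\eps-V(\eps z_j)\to0$ uniformly on $B_r(z_j)$, because $V$ is uniformly continuous on bounded sets. Lemma \ref{cost} thus has the following consequence, both for $\eps\to0^+$ and along any sequence $\eps_n\to0^+$:
\begin{equation}\label{each}
\phi(a)<\liminf V(\eps z_j)\quad\Longrightarrow\quad\int_{B_r(z_j)}P(x,\rho)\ge a\ \text{ for some fixed $r$ and all small $\eps$.}
\end{equation}
The hypothesis of \eqref{each} holds in particular for every $a\in(0,d_j)$. Since $P\ge0$, the radius $r$ may always be enlarged.

\emph{Step 1: location of the peaks.} Suppose that $V(\eps z_k)\to\ell>V_k$ along a sequence, for some $k$. By continuity of $\phi$ there is $a_k\in(d_k,1)$ with $\phi(a_k)<\ell$. For $j\ne k$ choose $a_j\in(0,d_j)$ so that $\sum_ja_j>\sum_jd_j$. Then \eqref{each} gives $b_\eps=E(u)\ge\sum_ja_j$ for small $\eps$ in the sequence, contrary to Lemma \ref{upper}. Hence $V(\eps z_j)\to V_j$ for all $j$. By compactness of $\overline\Lambda_j$ and \eqref{V2}, also $\dist(\eps z_j,K_j)\to0$.

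\emph{Step 2: there are no further peaks.} Choose $a_0\in(0,1)$ with $\phi(a_0)<V_0$, and then $a_j\in(0,d_j)$ with $a_0+\sum_ja_j>\sum_jd_j$. Fix $r\ge r(a_0,V_0)$ so large that the conclusion of \eqref{each} holds with $a=a_j$ for every $j$, and put $R:=2r$. We claim that, for small $\eps$,
\begin{equation}\label{incl}
S\subset\bigcup_jB_R(z_j).
\end{equation}
Indeed, if $y\in S$ lies outside this union, then $B_r(y)$ is disjoint from all the $B_r(z_j)$. Lemma \ref{cost} with $\mu=V_0$, together with \eqref{each}, gives $b_\eps\ge a_0+\sum_ja_j$. By Lemma \ref{upper} this is impossible for small $\eps$.

\emph{Step 3: conclusion.} Since $K_j$ is a compact subset of the open set $\Lambda_j$, Step 1 shows that $B_R(z_j)\subset\Omega_j$ for small $\eps$. So $z_j$ is a local maximum point of $|u|$, and $S\subset\Omega$ by \eqref{incl}. By \eqref{g2}, $g(x,\rho)=f(\rho)$ everywhere, and $u$ solves \eqref{Pe}. Lemma \ref{pointwise} and \eqref{incl} give
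\[
|u(x)|\le Ce^{\sigma R}\,e^{-\sigma\min_j|x-z_j|}\qquad(x\in\R^2).
\]
On the closed set $\R^2\setminus\bigcup_jB_R(z_j)$, the continuous function $\rho$ is less than $\gamma$ and tends to zero at infinity. Its supremum there is therefore less than $\gamma$. Thus $u_\eps:=u(\cdot/\eps)$ and $y_{\eps,j}:=\eps z_j$ satisfy (i)--(iii).
\end{proof}

\end{document}
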